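\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wy}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\form}[1]{\langle #1\rangle}
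\newcommand{\inv}{^{-1}}
\newcommand{\isoto}{\buildrel \sim\over\to}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Witt groups of the Steinberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{19G12, 11E81, 20C08, 14F42}

\begin{document}

\begin{abstract}
We compute the equivariant Witt groups of the Steinberg variety, for all shifts, all twists and all root systems, over any field of characteristic not~2. Under convolution they form a monodromic Hecke algebra at $q=-1$. This algebra therefore acts on the Witt groups of every Springer fiber.
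\end{abstract}

\maketitle

\section{Introduction}

The cohomology of flag varieties, and more generally of Springer fibers, is organized by the convolution algebra of the Steinberg variety. In top homology this is the group ring of the Weyl group. In equivariant $K$-theory it is the group ring of the extended affine Weyl group, or the affine Hecke algebra if dilations are included, by Kazhdan--Lusztig~\cite{KL87} and Ginzburg~\cite{CG97}. For oriented motivic versions, see Eberhardt--Stroppel~\cite{ES22}.

These constructions rely on push-forwards, and in Witt theory a push-forward exists only when the twist of the duality has the right parity. Balmer and Calm\`es~\cite{BC09} analyzed this for a blow-up. For one parity a class can be pushed forward. For the other it has a boundary, given by pull-back and push-forward through the exceptional fiber. This was the key to their computation of the Witt groups of Grassmann varieties~\cite{BC12}. Here we determine the convolution algebra of the Steinberg variety in Witt theory. The two parities turn out to give the two quadratic relations of a Hecke algebra.

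\begin{setup}\label{setup}
Let $k$ be a field of characteristic not~2 and $G$ a split reductive group over~$k$, with a pinning. Let $T\subset B$ be the maximal torus and Borel subgroup, with Lie algebras $\ft\subset\fb=\ft\oplus\fn\subset\fg$. Let $\Lambda$ be the character lattice, $\bar\Lambda=\Lambda/2\Lambda$, and $\Phi$ the set of roots, those of $\fb$ being positive. Let $N$ be the normalizer of~$T$ and $\Wy=N/T$ the Weyl group.

We assume that $\Lambda/\bbZ\Phi$ and $\Lambda^\vee/\bbZ\Phi^\vee$ are torsion-free. This holds for $\GL_n$, and every root system comes from such a group. Consider the Grothendieck--Springer map and the Springer resolution of the nilpotent cone,
$$
\pi:\tg=G\times^B\fb\longrightarrow\fg
\qquad\text{and}\qquad
\tN=G\times^B\fn\longrightarrow\cN\,,
$$
and the two Steinberg varieties $Z=\tg\times_\fg\tg$ and $\St=\tN\times_\cN\tN$. For $\lambda\in\Lambda$, we write $L_\lambda$ for the line bundle $G\times^Bk_\lambda$ on $G/B$ and for its pull-backs. The Springer fiber of $x\in\fg(k)$ is $\cB_x=\pi\inv(x)$.
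\end{setup}

Let $s$ be the reflection in a simple root~$\alpha$. We call $\lambda\in\bar\Lambda$ \emph{$s$-odd} or \emph{$s$-even} according to the parity of $\form{\lambda,\alpha^\vee}$.

\begin{defi}\label{hecke_def}
Let $\cH$ be the ring generated by orthogonal idempotents $1_\lambda$ ($\lambda\in\bar\Lambda$) with sum~$1$ and by one element $T_s$ for each simple reflection. The relations are $T_s1_\lambda=1_{s\lambda}T_s$, the braid relations among the~$T_s$, and
\begin{enumerate}
\item[(A)] $T_s^2\,1_\lambda=1_\lambda$ if $\lambda$ is $s$-odd,
\item[(B)] $(T_s+1)^2\,1_\lambda=0$ if $\lambda$ is $s$-even.
\end{enumerate}
\end{defi}

Relation~(B) is the Iwahori--Hecke relation $(T_s+1)(T_s-q)=0$ at $q=-1$. The ring $\cH$ has the shape of Yokonuma's algebra~\cite{Yokonuma67}, with the characters of the torus replaced by~$\bar\Lambda$. Our Main Theorem~\ref{main_thm} and Corollary~\ref{springer_cor} can be summarized as follows.

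\begin{thm}\label{super_thm}
In Setup~\ref{setup}, consider the $G$-equivariant Witt groups of $\St$, or those of~$Z$, summed over all twists $(\lambda,\mu)\in\bar\Lambda^2$. They vanish in degrees not divisible by~$4$. In degree zero, they form under convolution the ring $\W(k)\otimes\cH$. The untwisted part is the Iwahori--Hecke algebra of $\Wy$ at $q=-1$ over $\W(k)$.

Consequently $\cH$ acts on $\bigoplus_{\lambda\in\bar\Lambda}\W^*_{\cB_x}(\tg,L_\lambda)$ for every $x\in\fg(k)$. Up to isomorphism, the summand indexed by $\lambda$ depends only on the $\Wy$-orbit of $\lambda$ in~$\bar\Lambda$.
\end{thm}

Equivariant Witt groups are understood in the sense of the Borel construction, see Definition~\ref{conv_def}.

The reason why the Weyl group gets deformed is visible for $G=\GL_2$. The map $\pi$ is generically a double cover. The closure of the graph of its deck transformation is the blow-up of $\tg$ along the locus of scalar matrices, which has codimension two. In an oriented theory this closure defines Springer's action of~$s$. In Witt theory we meet the dichotomy of~\cite[Thm.\,1.4]{BC09} for $c=2$. If $\lambda$ is odd, the blow-up defines a correspondence, which turns out to be invertible. If $\lambda$ is even, the graph has a boundary along the exceptional fiber, and $s$ does not act. The operator $(1+s)\form{\alpha}$ does act, and its square is zero.

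\begin{exa}\label{galois_exa}
For $\GL_n$ and a separable characteristic polynomial, the operators are classical. Let $K/k$ be the splitting field of a polynomial with roots $x_1,\dots,x_n$ and Galois group~$S_n$. On $\W(K)$, put
$$
C_i(a)=(1+s_i)\big(\form{x_i-x_{i+1}}\cdot a\big)\,.
$$
This is a Scharlau transfer to the fixed field of~$s_i$, followed by extension of scalars. With $T_{s_i}=C_i-1$, the Hecke relations say that distant $C_i$ commute and that
$$
C_i^2=0\,,\qquad C_iC_{i+1}C_i+C_i=C_{i+1}C_iC_{i+1}+C_{i+1}\,.
$$
The last identity comes from Witt's relation $\form{a,b}=\form{a+b,\,ab(a+b)}$. By Theorem~\ref{super_thm}, these operators persist when the eigenvalues collide and the fiber acquires positive dimension.
\end{exa}

Over the real numbers, a topological counterpart of the untwisted statement is known. Grinberg~\cite{Grinberg98} found the Hecke algebra at $q=-1$ as the endomorphism algebra of a nearby cycle sheaf on a split symmetric space. For classical types, Chen and Nadler~\cite{CN20} identified that sheaf with the real Springer sheaf. They deduced a Hecke action on the complex-valued cohomology of real Springer fibers, and announced it in all types. Twisted nearby cycle sheaves are studied by Grinberg, Vilonen and Xue~\cite{GVX18}. We do not use these results. What is new here is the statement for Witt groups, with integral coefficients, for all twists, and over fields that may have no ordering at all. Our method follows the familiar plan of embedding a convolution algebra into a twisted group ring, as in~\cite[Ch.\,7]{CG97}. The result is structural: we do not compute the Witt groups of individual Springer fibers.

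Section~\ref{conv_sec} defines the convolution ring and states the Main Theorem. In Section~\ref{generic_sec} we embed this ring into a twisted group ring over the Witt ring of~$k(\ft)$. Section~\ref{main_sec} constructs the generators and proves the relations. Section~\ref{nilp_sec} passes from $Z$ to $\St$ and completes the proof. The facts we use about equivariant Witt theory are collected in Appendix~\ref{app}.

\section{The convolution ring}\label{conv_sec}

We work with modules over the Witt spectrum $\KW$ on quotient stacks, see Appendix~\ref{app}. An object ``on'' a $G$-variety $Y$ means an object on $[Y/G]$. We write $\Sigma^v$ for the Thom twist by a virtual vector bundle~$v$.

\begin{nota}\label{S_nota}
For $\lambda\in\Lambda$, put $A_\lambda=\Sigma^{L_\lambda-\cO}\KW$ on~$\tg$, and $S_\lambda=\pi_*A_\lambda$ on~$\fg$. At a point of $\tg$ lying over $gB$, the element $g$ trivializes $L_\lambda$ and so identifies $A_\lambda$ with $\KW$. Replacing $g$ by $gt$, with $t\in T$, changes this identification by $\form{\lambda(t)}$.

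Suppose $\lambda\equiv\lambda'\bmod2$. Since $[\tg/G]=[\fb/B]$, Lemma~\ref{BT_lem} gives $\Hom(A_\lambda,A_{\lambda'})=\W(k)$, and we identify $A_\lambda$ with $A_{\lambda'}$ by means of $1\in\W(k)$. These identifications are transitive. They respect the above trivializations at every point, because $\W(\fb)=\W(k)$. We may therefore index $A_\lambda$ and $S_\lambda$ by $\lambda\in\bar\Lambda$.
\end{nota}

Let $p,p':Z\to\tg$ be the two projections. For $\lambda,\mu\in\bar\Lambda$ and a locally closed $G$-stable subset $Y\subset Z$, put
\begin{equation}\label{EY_eq}
\cE^j_{\lambda,\mu}(Y)=\Hom\big((p'|_Y)^*A_\lambda\,,\,(p|_Y)^!A_\mu[j]\big)\,.
\end{equation}
This is the equivariant Borel--Moore Witt group of~$Y$, with duality twisted by $p^!L_\mu\otimes p'^*L_\lambda\inv$. For $Y'\subset Y$ closed and $G$-stable there is a localization sequence
\begin{equation}\label{loc_eq}
\cdots\to\cE^j_{\lambda,\mu}(Y')\to\cE^j_{\lambda,\mu}(Y)\to\cE^j_{\lambda,\mu}(Y-Y')\xrightarrow{\ \partial\ }\cE^{j+1}_{\lambda,\mu}(Y')\to\cdots
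\end{equation}
As $\pi$ is proper, adjunction and the base change $\pi^!\pi_*\cong p'_*\,p^!$ give
\begin{equation}\label{end_eq}
\cE^j_{\lambda,\mu}(Z)\cong\Hom(S_\lambda,S_\mu[j])\,.
\end{equation}

\begin{defi}\label{conv_def}
The \emph{total equivariant Witt group} of $Z$ is
$$
\cE^*(Z)=\bigoplus_{\lambda,\mu\in\bar\Lambda}\cE^*_{\lambda,\mu}(Z)\,.
$$
\emph{Convolution} is the product given by composition in~\eqref{end_eq}. We define $\cE^*(\St)$ in the same way, with $\tN\to\cN$ in place of~$\pi$.
\end{defi}

The reduced scheme underlying $\pi\inv(\cN)$ is $\tN$. By proper base change, restriction from $\fg$ to $\cN$ is therefore a ring homomorphism $\cE^*(Z)\to\cE^*(\St)$.

\begin{mainthm}\label{main_thm}
In Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item[(i)] $\cE^j(Z)=0$ unless $j\equiv0\bmod4$.
\item[(ii)] There is an isomorphism of $\W(k)$-algebras $\W(k)\otimes\cH\isoto\cE^0(Z)$ sending $1_\lambda$ to the identity of~$S_\lambda$. The module $\cE^0_{\lambda,\mu}(Z)$ is free on the elements $T_w1_\lambda$ with $w\lambda=\mu$ in~$\bar\Lambda$. Here $T_w=T_{s_1}\cdots T_{s_r}$ for a reduced word $w=s_1\cdots s_r$.
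\item[(iii)] The restriction $\cE^*(Z)\to\cE^*(\St)$ is an isomorphism.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{springer_cor}
For every closed subset $C\subset\fg$ and every $j\in\bbZ$, the ring $\cH$ acts on $\bigoplus_{\lambda\in\bar\Lambda}\W^j_{\pi\inv(C)}(\tg,L_\lambda)$, compatibly with extension of supports. For all $w\in\Wy$ we have
$$
\W^j_{\pi\inv(C)}(\tg,L_\lambda)\cong\W^j_{\pi\inv(C)}(\tg,L_{w\lambda})\,.
$$
\end{cor}

\begin{proof}
Pull $S_\lambda$ back to the scheme~$\fg$. Its cohomology with supports in $C$ is $\W^*_{\pi\inv(C)}(\tg,L_\lambda)$, which gives the action. For the last claim we may take $w=s$ simple. If $\lambda$ is $s$-even, then $s\lambda=\lambda$ in~$\bar\Lambda$. If $\lambda$ is $s$-odd, then so is $s\lambda$, and $T_s$ is an isomorphism by relation~(A).
\end{proof}

By d\'evissage~\cite{Gille07}, these groups are the coherent Witt groups of $\pi\inv(C)$, for the dualizing complexes induced by the~$L_\lambda$. Taking $C=\{x\}$ gives the second half of Theorem~\ref{super_thm}.

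\begin{exa}
The twist $\lambda=0$ is even for every~$s$, so $\cE^0_{0,0}(Z)$ is the Iwahori--Hecke algebra of $\Wy$ at $q=-1$. For $G=\GL_n$, the $2^n$ twists fall into $n+1$ orbits, represented by $\lambda=(1^d,0^{n-d})$. The stabilizer of this $\lambda$ is $S_d\times S_{n-d}$, and $\lambda$ is even for the simple reflections in it. So $\cE^0_{\lambda,\lambda}(Z)$ is the Iwahori--Hecke algebra of $S_d\times S_{n-d}$ at $q=-1$.
\end{exa}

\section{The generic fiber}\label{generic_sec}

\begin{nota}\label{T_nota}
Let $F=k(\ft)$. Since $\Lambda/\bbZ\Phi$ is torsion-free, each root $\gamma$ is a primitive vector of~$\Lambda$. It thus defines a non-zero linear form on $\ft$ and a unit $\form{\gamma}\in\W(F)$. For $w\in\Wy$, put
$$
J_w=\prod_{\gamma>0,\ w\inv\gamma<0}\gamma\ \in F^\times.
$$
Let $\dot w\in N(k)$ be the Tits lift of~$w$, see~\cite{Tits66}. For a simple reflection, $\dot s$ lies in the image of the corresponding $\mathrm{SL}_2$ and $\dot s^2=\alpha^\vee(-1)$. For a reduced word $w=s_1\cdots s_r$, we have $\dot w=\dot s_1\cdots\dot s_r$. Define the twisted group ring
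$$
\cT=\bigoplus_{w\in\Wy,\ \lambda\in\bar\Lambda}\W(F)\cdot\dot w\,1_\lambda\,.
$$
Here the $1_\lambda$ are orthogonal idempotents with sum~$1$, commuting with $\W(F)$, and
$$
n\,a=n(a)\,n\,,\qquad n\,1_\lambda=1_{n\lambda}\,n\,,\qquad t\,1_\lambda=\form{\lambda(t)}\,1_\lambda
$$
for $n\in N(k)$, $t\in T(k)$ and $a\in\W(F)$.
\end{nota}

Over the regular semisimple locus, $\pi$ is finite \'etale. Let $\xi\in\ft(F)$ be the generic point of~$\ft$. The fiber of $\pi$ over $\xi$ consists of the rational points $(\xi,nB)$, for $n\in N(k)$ modulo $T(k)$. A morphism $f:S_\lambda\to S_\mu$ therefore restricts at $\xi$ to a matrix over $\W(F)$. Let $m_f(n,n')$ be its entry from $(\xi,n'B)$ to $(\xi,nB)$, computed in the trivializations given by $n'$ and~$n$. Put
$$
\rho(f)=\sum_{w\in\Wy}m_f(1,\dot w)\,\dot w\,1_\lambda\ \in\cT.
$$

\begin{lem}\label{rho_lem}
We have $m_f(1,\dot w)=0$ unless $w\lambda=\mu$ in~$\bar\Lambda$. The map $\rho:\cE^0(Z)\to\cT$ is a homomorphism of $\W(k)$-algebras.
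\end{lem}

\begin{proof}
The point $(\xi,B,\dot wB)$ of $Z$ is fixed by~$T$, which acts on the fibers of $p^*L_\mu$ and $p'^*L_\lambda$ through $\mu$ and~$w\lambda$. So $m_f(1,\dot w)$ comes from a class on $BT_F$ twisted by $k_\mu-k_{w\lambda}$. The first claim follows from Lemma~\ref{BT_lem}.

By Notation~\ref{S_nota} we have $m_f(1,nt)=\form{\lambda(t)}\,m_f(1,n)$. Hence the element $m_f(1,n)\,n\,1_\lambda$ of $\cT$ depends only on the class of $n$ in~$\Wy$. Equivariance of $f$ gives $m_f(n_0n,n_0n')=n_0\big(m_f(n,n')\big)$. For composable $f$ and $f'$, matrix multiplication then reads
$$
m_{ff'}(1,n)=\sum_{v\in\Wy}m_f(1,\dot v)\cdot v\big(m_{f'}(1,\dot v\inv n)\big)\,.
$$
This is the product in~$\cT$, the idempotents matching by the first claim. If $f$ and $f'$ are not composable, the first claim gives $\rho(f)\rho(f')=0$.
\end{proof}

Let $Z_w\subset Z$ be the locus where the two Borel subgroups, given by $p$ and~$p'$, are of the form $(gB,g\dot wB)$. Then
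$$
Z_w=G\times^{B_w}\fb_w\,,\qquad\text{where }B_w=B\cap\dot wB\dot w\inv\text{ has Lie algebra }\fb_w\,.
$$
Fix a total order $w_1,w_2,\dots$ on $\Wy$ refining the Bruhat order. Each $Y_i=Z_{w_1}\cup\dots\cup Z_{w_i}$ is closed in~$Z$. The entry $m_f(1,\dot w)$ is defined for any class $f$ on a union of strata containing~$Z_w$. It depends only on the restriction of $f$ to the regular semisimple part of~$Z_w$, which is open in~$Z$.

\begin{mainlem}\label{main_lem}
Let $\lambda,\mu\in\bar\Lambda$ and $w\in\Wy$.
\begin{enumerate}
\item[(a)] If $w\lambda\neq\mu$, then $\cE^*_{\lambda,\mu}(Z_w)=0$. If $w\lambda=\mu$, then $\cE^*_{\lambda,\mu}(Z_w)\cong\W^*(k)$, and $f\mapsto m_f(1,\dot w)$ is an isomorphism
$$
\cE^0_{\lambda,\mu}(Z_w)\isoto\W(k)\cdot\form{J_w}\subset\W(F)\,.
$$
\item[(b)] Let $f\in\cE^0_{\lambda,\mu}(Z)$ be non-zero. Then $\rho(f)\neq0$. If $w$ is the last element with $m_f(1,\dot w)\neq0$, then this coefficient lies in $\W(k)\cdot\form{J_w}$.
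\end{enumerate}
\end{mainlem}

\begin{proof}
(a) Both $Z_w$ and $\tg$ are smooth. By Proposition~\ref{purity_prop}, the group~\eqref{EY_eq} for $Y=Z_w$ is the Witt cohomology of $[\fb_w/B_w]$ twisted by
$$
v=T_{Z_w}-p^*T_{\tg}+p^*L_\mu-p'^*L_\lambda\,.
$$
At the origin of $\fb_w$, the two tangent spaces are the $T$-modules $\fg/\fb_w\oplus\fb_w$ and $\fg/\fb\oplus\fb$, and these are isomorphic. So $v$ has rank zero and determinant $\mu-w\lambda$. Lemma~\ref{BT_lem} now computes the groups.

Suppose $w\lambda=\mu$. Pull back to the affine space $\fb_w$ and trivialize the four bundles there. This gives an isomorphism $\cE^0_{\lambda,\mu}(Z_w)\isoto\W(\fb_w)=\W(k)$. On the other hand, $m_f(1,\dot w)$ is computed at $\xi\in\fb_w(F)$, using the identification $p^!=p^*$ for an \'etale map. By Proposition~\ref{purity_prop}, the two differ by the factor $\form{\det dp_\xi}$, up to a constant in~$k^\times$.

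At~$\xi$, the differential of the action map $G\times^{B_w}\fb_w\to\fg$ is the identity on $\fb_w$ and induces $y\mapsto[y,\xi]$ on $\fg/\fb_w$. Up to a constant, its determinant is the product of the roots not occurring in~$\fb_w$. Likewise, $\det d\pi$ is the product of the negative roots. The action map is $\pi\circ p$, so $\det dp_\xi\in k^\times J_w$. Finally $\W(k)\to\W(F)$ is injective, as $F/k$ is purely transcendental.

(b) Choose $i$ minimal such that $f$ comes from a class $\tilde f$ on~$Y_i$. Then $m_f(1,\dot w_j)=0$ for $j>i$. By~\eqref{loc_eq} and minimality, $\tilde f$ has non-zero restriction to~$Z_{w_i}$. By~(a), $m_f(1,\dot w_i)$ is a non-zero element of $\W(k)\cdot\form{J_{w_i}}$.
\end{proof}

In particular, $\rho$ is injective.

\begin{rem}
The deck transformation $\dot s\,1_\lambda$ is never in the image of~$\rho$. Indeed, $1\notin\W(k)\cdot\form{\alpha}$, as one sees by taking the residue along $\alpha=0$. So Springer's construction of the Weyl group action fails for Witt groups over every field.
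\end{rem}

\section{The generators and their relations}\label{main_sec}

We first treat one simple reflection at a time. This is where the two parities separate.

\begin{prop}\label{rankone_prop}
Let $s$ be the reflection in a simple root~$\alpha$, and let $\lambda\in\bar\Lambda$.
\begin{enumerate}
\item[(A)] If $\lambda$ is $s$-odd, then $\form{\alpha}\,\dot s\,1_\lambda$ lies in the image of~$\rho$.
\item[(B)] If $\lambda$ is $s$-even, then $\form{\alpha}(1-\dot s)\,1_\lambda$ lies in the image of~$\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) Put $\mu=s\lambda=\lambda+\alpha$ in $\bar\Lambda$. As $\alpha$ is primitive, $\mu\neq\lambda$. Hence $\cE^*_{\lambda,\mu}(Z_1)=0$ by Main Lemma~\ref{main_lem}\,(a). By~\eqref{loc_eq}, every class on $Z_s$ extends to the closed subset $Z_1\cup Z_s$ of~$Z$. Extend the class corresponding to $\form{J_s}=\form{\alpha}$, and let $f$ be its image on~$Z$. The coefficient $m_f(1,1)$ vanishes by Lemma~\ref{rho_lem}, and the coefficients at $w\neq1,s$ vanish for reasons of support. So $\rho(f)=\form{\alpha}\,\dot s\,1_\lambda$.

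(B) Since $\Lambda^\vee/\bbZ\Phi^\vee$ is torsion-free, some character pairs to $1$ with~$\alpha^\vee$. We can therefore represent $\lambda$ by a character with $\form{\lambda,\alpha^\vee}=0$. It extends to a character of the minimal parabolic subgroup $P\supset B$ attached to~$s$, and $\lambda(\dot s)=1$. Let $\fp$ be the Lie algebra of~$P$ and factor $\pi$ into proper maps
$$
\tg\xrightarrow{\ h\ }\tg_s=G\times^P\fp\xrightarrow{\ \pi_s\ }\fg\,.
$$
Then $A_\lambda=h^*M$, where $M$ is the Thom twist of $\KW$ on $\tg_s$ defined by the character $\lambda$ of~$P$.

The tangent bundle of $\tg$ is an extension of the bundles associated to $\fg/\fb$ and~$\fb$. That of $\tg_s$ is an extension of the bundles associated to $\fg/\fp$ and~$\fp$. As equivariant virtual bundles, both are thus identified with~$\fg$. Proposition~\ref{purity_prop} gives $h^*M\cong h^!M$. Let $f:S_\lambda\to S_\lambda$ be the image under $\pi_{s*}$ of
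$$
h_*h^*M\cong h_*h^!M\longrightarrow M\longrightarrow h_*h^*M\,,
$$
where the two arrows are the counit and the unit.

We compute $f$ at~$\xi$. The map $h$ identifies the points $(\xi,nB)$ and $(\xi,n\dot sB)$, and no others. With the \'etale identification $h^!=h^*$, the above composite would have all four entries equal to~$1$ on each such pair; here we use $\lambda(\dot s)=1$. Our identification differs from that one by $\form{\det dh}$. The function $\det dh$ is $G$-invariant. As in the proof of Main Lemma~\ref{main_lem}, its value at $(x,B)$, for $x\in\ft$, is $c\,\alpha(x)$ with $c\in k^\times$. Its value at $(\xi,\dot sB)$ is therefore $-c\alpha$. Hence $m_f(1,1)=\form{c\alpha}$ and $m_f(1,\dot s)=-\form{c\alpha}$, and $\form{c}f$ is the required element.
\end{proof}

\begin{defi}\label{Ts_def}
Let $\delta_s\in\cT$ be the sum of the $1_\lambda$ over all $s$-even~$\lambda$. By Proposition~\ref{rankone_prop} and the injectivity of~$\rho$, there is a unique $T_s\in\cE^0(Z)$ with
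\begin{equation}\label{Ts_eq}
\rho(T_s)=-\form{\alpha}\,\dot s+(\form{\alpha}-1)\,\delta_s\,.
\end{equation}
We also write $1_\lambda\in\cE^0(Z)$ for the identity of~$S_\lambda$. For each $w\in\Wy$, choose a reduced word $w=s_1\cdots s_r$ and put $T_w=T_{s_1}\cdots T_{s_r}$.
\end{defi}

Formula~\eqref{Ts_eq} plays the role of the Demazure--Lusztig operator in $K$-theory.

\begin{lem}\label{basis_lem}
The elements $T_s$ and $1_\lambda$ of $\cE^0(Z)$ satisfy $T_s1_\lambda=1_{s\lambda}T_s$ and relations {\rm(A)} and {\rm(B)} of Definition~\ref{hecke_def}. The $T_w1_\lambda$ with $w\lambda=\mu$ form a $\W(k)$-basis of $\cE^0_{\lambda,\mu}(Z)$.
\end{lem}

\begin{proof}
We check the relations in~$\cT$, where the first one is clear. We have $\dot s\form{\alpha}=-\form{\alpha}\dot s$ and $\dot s^21_\lambda=(-1)^{\form{\lambda,\alpha^\vee}}1_\lambda$. If $\lambda$ is $s$-odd, then
$$
\rho(T_s^2\,1_\lambda)=\form{\alpha}\dot s\,\form{\alpha}\dot s\,1_\lambda=-\dot s^2\,1_\lambda=1_\lambda\,.
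$$
If $\lambda$ is $s$-even, then
$$
\rho\big((T_s+1)^2\,1_\lambda\big)=\form{\alpha}(1-\dot s)\form{\alpha}(1-\dot s)\,1_\lambda=(1+\dot s)(1-\dot s)\,1_\lambda=0\,.
$$

Let $\alpha_i$ be the simple root of~$s_i$ in the chosen word for~$w$. The factors of $J_w$ are the roots $s_1\cdots s_{i-1}(\alpha_i)$. Multiplying out~\eqref{Ts_eq} gives
\begin{equation}\label{lead_eq}
\rho(T_w1_\lambda)=(-1)^{\ell(w)}\form{J_w}\,\dot w\,1_\lambda+\sum_{v<w}a_v\,\dot v\,1_\lambda
\end{equation}
for some $a_v\in\W(F)$, where $<$ is the Bruhat order. This proves linear independence. Given $f\neq0$ in $\cE^0_{\lambda,\mu}(Z)$, Main Lemma~\ref{main_lem}\,(b) lets us remove the last term of $\rho(f)$ by subtracting a $\W(k)$-multiple of some $T_w1_\lambda$, with $w\lambda=\mu$ by Lemma~\ref{rho_lem}. By descending induction, these elements span.
\end{proof}

It remains to prove the braid relations. We show that over $\bbQ$ all structure constants are integers, so that a single signature detects them. This avoids any case distinction on the root system.

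\begin{lem}\label{integral_lem}
Let $k=\bbQ$ and let $R\subset\W(F)$ be the subring generated by the $\form{\gamma}$, for $\gamma\in\Phi$. Then $R\cap\W(\bbQ)=\bbZ$.
\end{lem}

\begin{proof}
A basis of $\Lambda$ identifies $F$ with $\bbQ(x_1,\dots,x_d)$. For a prime number~$l$, consider the $l$-adic Gauss valuation on~$F$. The roots are primitive, so they are units for it. Hence the second residue homomorphism $\W(F)\to\W(\bbF_l(x_1,\dots,x_d))$ vanishes on~$R$. This includes $l=2$, where the target is the Witt group of symmetric bilinear forms~\cite[Ch.\,IV, \S1]{MH73}.

On $\W(\bbQ)$, this map is the usual second residue $\W(\bbQ)\to\W(\bbF_l)$ followed by an injection. An element of $\W(\bbQ)$ whose second residues all vanish lies in~$\bbZ$, by~\cite[Ch.\,IV, \S2]{MH73}.
\end{proof}

\begin{prop}\label{braid_prop}
For every reduced word $w=s_1\cdots s_r$, we have $T_{s_1}\cdots T_{s_r}=T_w$ in $\cE^0(Z)$.
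\end{prop}

\begin{proof}
Fix $\lambda$ and put $f=(T_{s_1}\cdots T_{s_r}-T_w)1_\lambda$.

Assume first that $k=\bbQ$. A product of Tits lifts differs from a Tits lift by an element of~$T$ on which every character takes the value~$\pm1$. So $\cT_R=\bigoplus R\cdot\dot v\,1_\nu$ is a subring of~$\cT$, and it contains the~$\rho(T_s)$. Write $f=\sum_vb_v\,T_v1_\lambda$ with $b_v\in\W(\bbQ)$. In~\eqref{lead_eq}, all coefficients lie in $R$ and the leading one is a unit of~$R$. Descending induction on $v$ therefore gives $b_v\in R$. By Lemma~\ref{integral_lem}, $b_v\in\bbZ$.

The simple roots are algebraically independent in~$F$, so we can choose an ordering of $F$ for which they are positive. Its signature is a ring homomorphism $\sigma:R\to\bbZ$, with $\sigma\form{\gamma}=1$ for all positive roots~$\gamma$. Applying $\sigma$ to the coefficients gives an additive map $\sigma:\cT_R\to\bigoplus\bbZ\cdot\dot v\,1_\nu$. For $a\in R$ we have
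$$
a\,\dot v\,1_\nu\cdot\rho(T_s)=-a\form{v\alpha}\,\dot v\dot s\,1_{s\nu}+a\,(\form{v\alpha}-1)\,\dot v\,1_\nu\,\delta_s\,.
$$
This formula shows that $\sigma(y\cdot\rho(T_s))$ depends only on $\sigma(y)$, for $y\in\cT_R$. If $vs>v$, then $v\alpha$ is positive, so $\sigma$ kills the second term, and $\dot v\dot s$ is the Tits lift of~$vs$. By induction on the length, every reduced word $v=t_1\cdots t_m$ satisfies
$$
\sigma\rho(T_{t_1}\cdots T_{t_m}1_\lambda)=(-1)^m\,\dot v\,1_\lambda\,.
$$
Apply this to the two expressions for~$f$. We get $0=\sum_v(-1)^{\ell(v)}b_v\,\dot v\,1_\lambda$. So all $b_v$ vanish and $f=0$.

Now let $k$ be arbitrary. We have just proved that $\rho(f)=0$ in~$\cT_R$ for the split group over $\bbQ$ with the same root datum. There is a $\Wy$-equivariant ring homomorphism $R\to\W(k(\ft))$ with $\form{\gamma}\mapsto\form{\gamma}$. In characteristic zero it is extension of scalars. In characteristic~$l$ it is the first residue at the $l$-adic Gauss valuation, which is multiplicative on forms with unit entries, followed by extension of scalars. The induced ring homomorphism $\cT_R\to\cT$ preserves the expressions~\eqref{Ts_eq}. So $\rho(f)=0$ over~$k$, and $f=0$ because $\rho$ is injective.
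\end{proof}

\begin{rem}
The parameter $-1$ is the Witt class of the form $\form{-1}$. Indeed, the elements $(1+s)\form{\alpha}-1$ of $\GW(F)\rtimes\Wy$ satisfy the Iwahori--Hecke relations with $q=\form{-1}$. To see this, embed $\GW(F)$ into $\W(F)\times\bbZ$. In the first factor we have the case $\lambda=0$ of the above. In the second, the elements become the simple reflections of $\bbZ[\Wy]$.
\end{rem}

\section{The Main Theorem over the nilpotent cone}\label{nilp_sec}

\begin{prop}\label{nilp_prop}
The restriction $\cE^*_{\lambda,\mu}(Z)\to\cE^*_{\lambda,\mu}(\St)$ is bijective.
\end{prop}

\begin{proof}
Let $\nu:\tg\to\ft$ be induced by $\fb\to\fb/\fn$. Then $\tN=\nu\inv(0)$, and $\St=p\inv(\tN)$ up to nilpotents. Under~\eqref{end_eq}, the restriction is the base change map in bivariant theory along $\tN\hookrightarrow\tg$. This map is defined for each locally closed $G$-stable $Y\subset Z$ and commutes with the localization sequences~\eqref{loc_eq}. By the five lemma and induction on the~$Y_i$, it suffices to treat $Y=Z_w$.

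Both $\nu$ and $\nu\circ p:Z_w\to\ft$ are smooth. So $p:Z_w\to\tg$ is transversal to~$\tN$, with preimage $G\times^{B_w}(\fb_w\cap\fn)$. By Proposition~\ref{purity_prop}, our map becomes the restriction of twisted Witt cohomology from $[\fb_w/B_w]$ to $[(\fb_w\cap\fn)/B_w]$. This is bijective by homotopy invariance.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main_thm}]
We have $\W^j(k)=0$ for $j\not\equiv0\bmod4$. So~(i) follows from Main Lemma~\ref{main_lem}\,(a) and~\eqref{loc_eq}, by induction on the~$Y_i$.

By Lemma~\ref{basis_lem} and Proposition~\ref{braid_prop}, there is a homomorphism of $\W(k)$-algebras $\W(k)\otimes\cH\to\cE^0(Z)$ matching the generators. In~$\cH$, the braid relations make $T_w$ well defined. The span of the $T_w1_\lambda$ contains~$1$. It is stable under right multiplication by the generators, by relations (A) and~(B). So these elements span~$\cH$. Their images form a basis of $\cE^0(Z)$ by Lemma~\ref{basis_lem}, which proves~(ii).

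Part~(iii) is Proposition~\ref{nilp_prop}.
\end{proof}

\appendix
\section{Equivariant Witt theory}\label{app}

Balmer's Witt groups are represented by a motivic spectrum $\KW$, by Hornbostel~\cite{Hornbostel05}. It is obtained from Hermitian $K$-theory by inverting the Hopf map. It is $4$-periodic and is a commutative ring spectrum, see also~\cite{CHN24}. Let $X$ be a smooth variety, $C\subset X$ a closed subset and $v$ a virtual bundle of rank zero. The Thom isomorphisms~\cite{Nenashev07} identify the degree~$j$ cohomology of $\Sigma^v\KW$ with supports in $C$ with $\W^j_C(X,\det v)$. Over a field, an automorphism $g$ of a vector space acts on the corresponding Thom twist by $\form{\det g}$.

On a quotient stack we use the lisse-extended motivic homotopy category of Khan--Ravi~\cite{KR21,KR22}, see also~\cite{CDA24}, and $\KW$-modules in it. For representable morphisms, which are the only ones we push forward along, it has the six operations. They satisfy base change, localization, homotopy invariance and purity for smooth morphisms. Cohomology of a quotient stack is the homotopy limit over the finite-dimensional approximations of the Borel construction. For a smooth quotient stack $\mathcal X$, we write $\W^j(\mathcal X;v)=\Hom(\KW,\Sigma^v\KW[j])$.

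\begin{prop}[Purity]\label{purity_prop}
Let $f:Y\to Y'$ be an equivariant morphism of smooth $G$-varieties and let $M$ be a Thom twist of $\KW$ on~$Y'$. There is an isomorphism
$$
f^!M\cong\Sigma^{T_Y-f^*T_{Y'}}f^*M\,,
$$
compatible with restriction to open subsets and with transversal base change.

Suppose $f$ is \'etale at a field-valued point~$y$, and that $T_Y-f^*T_{Y'}$ is trivialized at~$y$. The resulting isomorphism $f^!M\cong f^*M$ at $y$ differs from the canonical one by $\form{\det df_y}$, the determinant being computed in that trivialization.
\end{prop}

\begin{proof}
Thom twists are invertible, so we may take $M=\KW$. The isomorphism then follows from purity for the two smooth morphisms from $[Y/G]$ and $[Y'/G]$ to~$BG$. It is given by the fundamental class of~$f$, which is stable under transversal base change~\cite[\S\S\,3--4]{DJK21}. Where $f$ is \'etale, the canonical isomorphism corresponds to the trivialization given by~$df$. The two trivializations differ by an automorphism of determinant $(\det df_y)^{\pm1}$.
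\end{proof}

The next lemma is well known, compare Levine~\cite[\S\,4]{Levine18} and Haution~\cite{Haution22}. It explains why the lattice present in equivariant $K$-theory does not appear in Theorem~\ref{super_thm}.

\begin{lem}\label{BT_lem}
Let $K$ be a field extension of~$k$. Let $H=T\ltimes U$ be a group over~$K$, with $U$ split unipotent, and let $V$ be a representation of~$H$. Let $v$ be a virtual bundle of rank zero on $[V/H]$, and let $\chi\in\Lambda$ be the character of $\det v$ at the origin. If $\chi\in2\Lambda$, then restriction to the origin is an isomorphism $\W^*([V/H];v)\isoto\W^*(K)$. Otherwise $\W^*([V/H];v)=0$.
\end{lem}

\begin{proof}
The map $[V/H]\to BH$ is a vector bundle, and $BT\to BH$ is a bundle of affine spaces. By homotopy invariance we may replace $[V/H]$ by~$BT$. We approximate $BT$ by the products $P_m=(\bbP^{2m})^d$, where $d$ is the rank of~$T$.

We use the projective bundle theorem for Witt groups~\cite{Walter03,Nenashev09} in the following form. For a smooth variety $X$ and a line bundle $L$ on it, pull-back gives $\W^*(X,L)\isoto\W^*(X\times\bbP^{2m},L)$, while $\W^*(X\times\bbP^{2m+1},L\boxtimes\cO(e))=0$ for odd~$e$.

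If $\chi\in2\Lambda$, the twist on $P_m$ is a square, and $\W^*(P_m,\det v)=\W^*(K)$ compatibly for all~$m$. Otherwise the twist has odd degree on one of the factors. The inclusion $P_m\subset P_{m+1}$ factors through the product in which that factor is replaced by $\bbP^{2m+1}$. So the transition maps are zero. In both cases $\lim^1$ vanishes, and the limit is as stated.
\end{proof}

\end{document}
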